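\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\Cone}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\NNG}{\mathcal{PC}_{\geq 0}}
\newcommand{\area}{\operatorname{area}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Polyhedral surfaces of planar graphs]{The polyhedral surfaces of planar graphs with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an asymptotic classification of the convex polyhedra that arise from finite planar graphs with nonnegative combinatorial curvature, extending Thurston's description of triangulations to arbitrary faces. These polyhedra correspond to the points of a lattice of rank $22$ over $\Z[e^{\pi i/6}]$ that satisfy an inequality for the Galois conjugate and a congruence modulo $2$. We deduce that the number of them with area at most $A$ is asymptotic to a constant times $A^{44}$, and we describe the limiting distribution of the number of vertices with positive curvature.
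\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Combinatorial curvature measures the angle defects that appear when the faces of a planar graph are made into regular polygons, see e.g. \cite{Sto76,Hig01,DM07}. Throughout, a \emph{planar graph} $G=(V,E,F)$ is a locally finite simple graph which tessellates the sphere or the plane: the faces are polygonal disks, every edge lies on two faces, two closed faces meet in at most one vertex or one edge, and all degrees are at least $3$. Gluing regular polygons of side one in the pattern of $G$ produces the \emph{polyhedral surface} $S(G)$. Its angle defect at a vertex $x$ is $2\pi\Phi(x)$, where
$$\Phi(x)=1-\frac{\deg(x)}2+\sum_{\sigma\in F:\,x\in\overline\sigma}\frac1{\deg(\sigma)}.$$
We write $\NNG$ for the class of planar graphs with $\Phi\geq0$, $T_G$ for the set $\{\Phi>0\}$, and $D_G$ for the largest facial degree. For finite $G\in\NNG$, the surface $S(G)$ is a convex polyhedron whose set of corners is $T_G$ \cite{Ale05}.

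Let us recall what is known. Apart from prisms and antiprisms, there are only finitely many graphs with $\Phi>0$ \cite{DM07}, and the largest have $208$ vertices \cite{Ghi23}. For infinite $G\in\NNG$, the set $T_G$ is finite \cite{CC08} and the total curvature is a multiple of $\frac1{12}$ \cite{HS17a}. Hua and Su \cite{HS18} proved the sharp bounds $\sharp T_G\leq132$ for infinite graphs with $D_G\leq42$, and $\sharp T_G\leq264$ for finite graphs with $D_G<132$. These results limit the number of corners, but do not say where the corners can be.

For triangulations, Thurston \cite{Thu98} gave a complete answer. The polyhedra are the points of positive norm in a lattice of rank $10$ over $\Z[e^{\pi i/3}]$, up to a discrete group, and the number of them with area at most $A$ has order $A^{10}$. Engel and Smillie \cite{ES18} found exact formulas for tilings by triangles alone, by squares alone and by hexagons alone. We consider the whole class.

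\begin{problem}
Which convex polyhedra are isometric to $S(G)$ for some finite $G\in\NNG$, and how many are there?
\end{problem}

In Thurston's setting a lattice point yields a triangulation at once, by pulling back the triangular tiling of the plane. This fails as soon as squares and triangles are mixed. The edge vectors then generate a dense subgroup of the plane, there is no tiling to pull back, and a surface may carry no graph or exponentially many. Our first result counts the surfaces.

\begin{theorem}\label{thm:count}
Let $N(A)$ be the number of isometry classes of surfaces $S(G)$ of area at most $A$, where $G\in\NNG$ is finite. Let $N_j(A)$ be the number of those with $\sharp T_G=24+10j$. There are positive constants $c,c_0,\dots,c_{24}$ such that, as $A\to\infty$,
$$N_j(A)\sim c_jA^{44}\quad(0\leq j\leq24),\qquad N(A)\sim(c_0+\dots+c_{24})A^{44},$$
where
$$c_j=c\binom{24}{j}\Big(1+\frac{(-1)^j}{2^{44}}\Big)\quad(1\leq j\leq24),\qquad c_0\leq c\,(1+2^{-44}).$$
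\end{theorem}

In particular, the maximum $264$ of \cite{HS18} is attained by a positive proportion of all the surfaces, at least $2^{-24}$ in the limit.

The theorem follows from a classification, for which we need some notation. Put $\zeta=e^{\pi i/6}$, $\omega=\zeta^2$ and $\OO=\Z[\zeta]$. Let $*$ be the automorphism of $\OO$ with $\zeta^*=-\zeta$. Consider an oriented flat sphere $S$ with a set $P$ of $24$ labelled cone points of angle $11\pi/6$. Its similarity class is its \emph{shape}, and the shapes form a complex hyperbolic manifold $\MM$ of dimension $21$ \cite{Thu98}. We equip $S\setminus P$ with a parallel field of twelve equally spaced directions, that is, with flat charts whose transitions are $z\mapsto\zeta^nz+t$. The twelve unit vectors generate a local system $\OO_\chi$, where $\chi$ is the rotational holonomy. Set
$$L=H^1(S\setminus P;\OO_\chi),\qquad L\otimes_\Z\R=H^1(S\setminus P;\CC_\chi)\oplus H^1(S\setminus P;\CC_{\chi^*}).$$
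The class $[dz]$ lies in the first summand and is a local coordinate for the deformations of $S$ \cite{Thu98}. Let $\EE$ be the space of pairs $\xi=(S,\mathbf w)$ with $\mathbf w$ in the second summand. It is locally modelled on $L\otimes\R\cong\R^{88}$, so it has lattice points, rational points, dilations and a Lebesgue measure. At a \emph{lattice point}, $[dz]$ comes from $L$ and $\mathbf w$ is its Galois conjugate. We shall see that in this case
$$2\area(S)=\kappa(\xi)+\sqrt3\,\kappa'(\xi)\qquad\text{with }\kappa(\xi),\kappa'(\xi)\in\Z.$$

A \emph{section} for $\xi$ is a family of uniformly Lipschitz $\CC$-valued functions $W$ on the charts, with transitions $W\mapsto(-\zeta)^nW+t'$, such that $[dW]=\mathbf w$. Define two sets of real symmetric $2\times2$ matrices,
\begin{align*}
\Cone&=\{H:\langle H\omega^j,\omega^{j+1}\rangle\geq0,\ j=0,1,2\},\\
\KK&=\text{the closure of }\{(I-H)(I+H)^{-1}:H\in\Cone\},
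\end{align*}
and put
$$\rho(\xi)=\inf\{t>0:\ \xi\text{ has a section with }DW\in t\KK\text{ a.e.}\}.$$
Finally, the \emph{cap} at a cone point is the $11$-gon of side one with vertices $\zeta^j(1+\zeta)$ in a chart centred at that point. For $J\subset P$, let $S_J$ be obtained from $S$ by replacing the caps at $J$ with flat regular hendecagons.

\begin{theorem}\label{thm:class}
\begin{enumerate}[(i)]
\item There is a constant $R_0$ with the following property. Let $G\in\NNG$ be finite with $D_G\leq42$, and let $T_G$ contain $24$ points at mutual distances at least $R_0$. Then $S(G)=S_J$ for a lattice point $\xi=(S,\mathbf w)$ and a set $J\subset P$ with
$$\rho(\xi)\leq1,\qquad\kappa(\xi)\equiv\sharp J\pmod2.$$
\item Conversely, let $B\subset\MM$ be compact and $\rho_0<1$. Let $\xi=(S,\mathbf w)$ be a lattice point with shape in $B$, and let $J\subset P$. If
$$\rho(\xi)\leq\rho_0,\qquad\kappa(\xi)\equiv\sharp J\pmod2,$$
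and $\area(S)$ exceeds a constant depending on $B$ and $\rho_0$, then $S_J=S(G)$ for some $G\in\NNG$.
\end{enumerate}
\end{theorem}

The classification is asymptotic. It does not decide the cases where the area is small, the shape is nearly degenerate, or $\rho$ is just below $1$. These cases are negligible in the count.

The lift of square-triangle tilings to $\R^4$, and the symmetry of $DW$, are known from the theory of quasicrystals \cite{OH93,IJKS21}. We also use the hives and honeycombs of Knutson and Tao \cite{KT99}, whose connection with square-triangle tilings goes back to Purbhoo's mosaics \cite{Pur08}. The main new work is part (ii), where a solution of a differential inequality is turned into an exact tiling of a prescribed closed surface.

Section~\ref{sec:pre} collects the tools. Section~\ref{sec:upper} contains the upper bounds and the proof of Theorem~\ref{thm:class}(i). The graphs required for Theorem~\ref{thm:class}(ii) are constructed in Section~\ref{sec:con}, and Theorem~\ref{thm:count} is deduced in Section~\ref{sec:count}.

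\section{Preliminaries}\label{sec:pre}

The \emph{pattern} of a vertex is the list of the degrees of its faces. We use the following facts from the tables in \cite{HS18}.
\begin{itemize}
\item A flat vertex ($\Phi=0$) has all facial degrees in $\{3,4,6,12\}$, or has pattern $(4,8,8)$, or has one of the \emph{exceptional} patterns $(3,7,42)$, $(3,8,24)$, $(3,9,18)$, $(3,10,15)$, $(4,5,20)$, $(5,5,10)$.
\item If all facial degrees at $x$ are at most $42$ and $\Phi(x)>0$, then $\Phi(x)\geq\frac1{1722}$. If moreover $\Phi(x)=\frac1{132}$, the pattern is $(3,3,4,11)$, $(4,6,11)$ or $(3,11,12)$.
\item On a face of degree $k\geq43$, the possible patterns are $(3,3,k)$, $(3,4,k)$, $(3,5,k)$, $(3,6,k)$, $(4,4,k)$ and $(3,3,3,k)$.
\end{itemize}

\begin{theorem}[\cite{HS17b}]\label{thm:gap}
If an infinite graph $G\in\NNG$ has total curvature $\frac1{12}$, then $T_G$ is a single vertex, or consists of the vertices of a hendecagon, each of curvature $\frac1{132}$.
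\end{theorem}

A direction $\zeta^j$ is called \emph{even} or \emph{odd} according to the parity of $j$. With $\Lambda=\Z[\omega]$ we have $\OO=\Lambda\oplus i\Lambda$, and $*$ changes the sign of the second summand. We write points of $\CC^2$ either as $(z,w)$ or as $(a,b)$, where
$$z=a+b,\qquad w=a-b.$$
Such a point is a lattice point if $a\in\Lambda$ and $b\in i\Lambda$, that is, if $z\in\OO$ and $w=z^*$. Rational points are defined likewise. A \emph{lattice path} has steps $\zeta^j$ and is lifted to $\CC^2$ by $*$. Even steps change $a$ and odd steps change $b$. The form $[a,b]=\frac2{\sqrt3}\operatorname{Re}(a\bar b)$ is a perfect pairing of $\Lambda$ with $i\Lambda$. The \emph{action} of a path is the integral of
$$\alpha=[b,da].$$
It is an integer for lattice paths. A transition with rotation $\zeta^n$ changes $\alpha$ into $(-1)^n\alpha$ plus an exact form. If $n$ is odd, it exchanges the roles of $a$ and $b$.

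If $\xi$ is a lattice (rational) point, we choose the charts for $(z,W)$ so that all translation parts are lattice (rational) points. The cone points then have lattice (rational) coordinates too, since they are fixed by the holonomy and $1-\zeta$ is a unit of $\OO$.

A section is \emph{symmetric} if $DW$ is a symmetric matrix a.e. On its graph,
\begin{equation}\label{eq:alpha}
\alpha=-\tfrac1{\sqrt3}\langle W,dz\rangle+d(\text{a quadratic polynomial in }z,W),
\end{equation}
so a section is symmetric exactly when $\alpha$ is closed on its graph. Let $\KK^\circ$ be the open set of matrices $(I-H)(I+H)^{-1}$ with $H\in\operatorname{int}\Cone$. A section is \emph{strict} if $DW$ stays in a compact subset of $\KK^\circ$.

\begin{lemma}\label{lem:K}
The sets $\KK$ and $\KK^\circ$ are invariant under transitions, and their elements have norm at most $1$. For $0\leq\lambda<1$ we have $\lambda\KK\subset\KK^\circ$.
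\end{lemma}
\begin{proof}
The cone $\Cone$ is generated by the matrices $n\otimes n$ with $n$ an odd direction. So it contains $I$ in its interior, and consists of positive semidefinite matrices. The relation $dw=(I-H)(I+H)^{-1}dz$ means $db=H\,da$. The transition with $n=1$ replaces $H$ by $\zeta H^{-1}\zeta^{-1}=\omega^2H\omega^{-2}/\det H$, which proves the invariance. Multiplying $dw$ by $\lambda$ replaces $H$ by
$$(H+tI)(I+tH)^{-1}=\frac{(1-t^2)H+t(1+t\operatorname{tr}H+\det H)I}{1+t\operatorname{tr}H+t^2\det H},\qquad t=\frac{1-\lambda}{1+\lambda}.$$
This matrix lies in $tI+\Cone$ and has norm at most $1/t$.
\end{proof}

We take subdifferentials with respect to $[\cdot,\cdot]$. For a convex function $f$ on the plane, the set $\{b\in\partial f(a)\}$ is the graph of a $1$-Lipschitz function $w=W(z)$, by Minty's parametrization. We call $f$ a \emph{potential} of $W$. A \emph{hive} is a convex function whose distributional Hessian takes values in $\Cone$. Equivalently,
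\begin{equation}\label{eq:hive}
f(a+u+v)+f(a)-f(a+u)-f(a+v)\geq0
\end{equation}
whenever $u,v$ point in even directions $60^\circ$ apart. Strict sections are those with local potentials whose Hessians stay in a compact subset of $\operatorname{int}\Cone$. An odd transition replaces the potential by its rotated Legendre transform. This preserves hives, by the proof of Lemma~\ref{lem:K} and approximation.

Let $I_\varepsilon f$ be the piecewise affine interpolation of a hive $f$ on the triangular lattice $\varepsilon\Lambda$. By \eqref{eq:hive} it is again a hive. The graph of $\partial(I_\varepsilon f)$ divides the $z$-plane into the following pieces:
\begin{itemize}
\item an equilateral triangle with even sides for each triangle of the lattice;
\item a rectangle, possibly degenerate, for each edge;
\item a convex polygon with odd sides for each vertex.
\end{itemize}
Suppose that $\varepsilon=1$ and that $f$ is integral on $\Lambda$. Then the odd sides have integer lengths, given by the left side of \eqref{eq:hive} for unit $u,v$. So the pieces subdivide into an edge-to-edge tiling by unit triangles and squares. The same holds with $a$ and $b$ exchanged.

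\begin{lemma}\label{lem:pert}
Let $\xi_0\in\EE$ and $\varepsilon>0$. There is a neighbourhood $U$ of $\xi_0$ with the following property. Let $\xi=(S,\mathbf w)$ and $\xi'=(S',\mathbf w')$ lie in $U$, and let $W$ be a symmetric section for $\xi$ with $\|DW\|\leq1$. Then there are a diffeomorphism $\Psi:S\to S'$ and a symmetric section $W'$ for $\xi'$ such that, in charts,
$$\|D\Psi-I\|+\|D(W'\circ\Psi)-DW\|\leq\varepsilon.$$
The left side vanishes within a distance of $P$ that depends only on $\xi_0$.

Moreover, $\rho$ is finite and continuous, and $\{\rho\leq1\}$ is compact over any compact set of surfaces $S$.
\end{lemma}
\begin{proof}
Regard the surfaces near $\xi_0$ as flat structures on one sphere, with coordinates $z_\xi$ that depend smoothly on $\xi$ and agree near $P$. By a partition of unity, choose smooth sections $V_\xi$ that depend smoothly on $\xi$ and are constant near $P$.

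Let $\mathcal L$ be the real local system with transitions $(-1)^n$. The $\mathcal L$-valued $2$-forms $d\langle V_\xi,dz_\xi\rangle$ are supported in a fixed compact subset of $S\setminus P$. Since $\mathcal L$ is nontrivial, $H^2_c(S\setminus P;\mathcal L)=0$. So these forms have compactly supported primitives, and the usual construction gives primitives depending continuously on $\xi$ in $C^1$. Subtracting the corresponding vector fields, we may assume that each $V_\xi$ is symmetric.

After adjusting constants, $W-V_\xi$ transforms linearly. It is uniformly Lipschitz and vanishes at $P$, so it is uniformly bounded. Let $\Psi$ be the identity and define $W'$ by
$$\langle W'-V_{\xi'},dz_{\xi'}\rangle=\langle W-V_\xi,dz_\xi\rangle.$$
The right side is closed, so $W'$ is symmetric. The estimate holds because $W'-V_{\xi'}$ is $W-V_\xi$ multiplied by a matrix function that is $C^1$-close to $I$.

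Since $0\in\KK^\circ$, the section $V_\xi$ shows that $\rho<\infty$. The function $\rho$ is positively homogeneous in $\mathbf w$. If $\rho(\xi)<\lambda<1$, then $\xi$ has a section with $DW\in\lambda\KK$. So the estimate and Lemma~\ref{lem:K} give $\rho(\xi')\leq1$, for $\varepsilon$ small in terms of $\lambda$. Applying this to multiples of $\mathbf w$, with $\xi=\xi_0$ and then with $\xi'=\xi_0$, proves continuity. The last assertion holds because the periods of a $1$-Lipschitz section are bounded.
\end{proof}

\begin{lemma}\label{lem:par}
\begin{enumerate}[(a)]
\item Write twice the signed area of a closed lattice path as $p+q\sqrt3$ with $p,q\in\Q$. Then $p$ is an integer congruent to the action modulo $2$.
\item $L$ is free of rank $22$ over $\OO$. The function $\kappa$ is an integral quadratic form on $L$, and the mean of $(-1)^\kappa$ over $L/2L$ is $2^{-44}$.
\end{enumerate}
\end{lemma}
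\begin{proof}
(a) Exchange a consecutive even step and odd step. If they are perpendicular, $p$ changes by $\pm2$ and the action is unchanged. Otherwise both change by $\pm1$. So we may assume that the path is a loop in $\Lambda$ followed by a loop in $i\Lambda$. Then both numbers vanish.

(b) The group $\pi_1(S\setminus P)$ is free of rank $23$ and $1-\zeta$ is a unit. Hence $L\cong\OO^{23}/\OO(1,\dots,1)$. For the same reason the punctured disks around $P$ have no cohomology, so $L=H^1_c(S\setminus P;\OO_\chi)$. By Poincar\'e duality, $\mathfrak h(x,y)=i\int x\wedge\bar y$ is a unimodular Hermitian form on $L$. We have $2\area(S)=\mathfrak h(dz,dz)\in\Z[\sqrt3]$.

The polar form of $\kappa$ is $\tau\circ\mathfrak h$, where $\tau(u)$ is the rational part of $2\operatorname{Re}u$. The form $\tau(u\bar v)$ on $\Lambda\oplus i\Lambda$ has determinant $9$. So $\kappa$ is nondegenerate on the $88$-dimensional space $L/2L$. It is also invariant under $\omega$. If $\kappa(x)$ is odd, then $x$ and $\omega x$ span a nondegenerate $\omega$-invariant plane, and $\kappa$ is odd on all three of its nonzero vectors. By induction, $L/2L$ is an orthogonal sum of $44$ such planes. The mean is therefore $(-\frac12)^{44}$.
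\end{proof}

\section{Upper bound estimates for the number of surfaces}\label{sec:upper}

In this section all constants are absolute. Let $G\in\NNG$ be finite, with $\area S(G)\leq A$. Let $X$ be $S(G)$ with the open faces of degree at least $43$ removed. Its boundary angles are at most $\pi$. By the Gauss--Bonnet theorem, $X$ is a sphere, a disk, or a flat annulus with geodesic boundary.

Let $Z$ be the set of interior cone points and boundary corners of $X$. The \emph{weight} of a point of $Z$ is its angle defect or its turning angle. Weights are bounded below, so $\sharp Z=O(1)$. Turning angles are at least $\pi/15$, so there are at most $30$ corners.

\begin{lemma}\label{lem:cluster}
Every exceptional vertex lies on a triangle or pentagon which meets $Z$. Moreover, there is a constant $C_0$ with the following property. Define \emph{clusters} by joining the points of $Z$ at distance at most $C_0$. Then the weight of each cluster is a positive multiple of $\pi/6$.
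\end{lemma}
\begin{proof}
The first assertion is the classical parity argument \cite[\S2.1]{GS89}. Take a triangle or pentagon at an exceptional vertex, and suppose that it misses $Z$. The list of flat patterns forces its neighbouring faces to alternate between two different degrees. This is impossible around an odd cycle.

For the second we adapt \cite{HS17a}. Beyond a bounded distance from $Z$, each vertex either has all its faces in $X$ of degrees $3,4,6,12$, or has pattern $(4,8,8)$. Adjacent vertices are of the same kind. In the first case the edges define a parallel field of twelve directions. In the second case the edges between two octagons do so. Wherever this region meets $\partial X$, the boundary follows the field. Apply the Gauss--Bonnet theorem to a polygonal neighbourhood of the cluster of radius about $C_0/2$. Apart from the corners in $Z$, its boundary turns by a multiple of $\pi/6$.
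\end{proof}

Thus there are at most $24$ clusters in a sphere, and at most $12$ in a disk.

\begin{lemma}\label{lem:two}
Let $p,q$ realize the diameter $D$ of a convex polyhedral sphere of area at most $A$. Then every cone point $x$ of defect at least $2\pi/1722$ lies within distance $O(\min\{D,A/D\})$ of $p$ or $q$.
\end{lemma}
\begin{proof}
Assume $x\neq p,q$. The planar comparison triangle of $pxq$ has an angle at $x$ between $\pi/3$ and $\pi-\pi/1722$. So its area is at least a constant times $D\min\{|xp|,|xq|\}$. The natural map from the geodesic triangle $pxq$ to the comparison triangle is $1$-Lipschitz. By the Kirszbraun theorem for nonnegatively curved domains \cite{LS97}, it extends to a $1$-Lipschitz map from the sphere to the plane. The sphere is simply connected, so the image covers the solid triangle. Hence that triangle has area at most $A$.
\end{proof}

\begin{proposition}\label{prop:upper}
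We have $N(A)=O(A^{44})$. For $0<\eta<1$, all but $O(\eta^4A^{44}+A^{87/2})$ of these isometry classes come from graphs with $D_G\leq42$ such that $T_G$ has $24$ points at mutual distances at least $\eta\sqrt A$.
\end{proposition}
\begin{proof}
Mark one vertex on each component of $\partial X$. Then $X$ and the marked points determine $S(G)$. Join $Z$ and the marked points by a spanning tree of minimal length. Its edges are shortest paths, and by minimality they meet only at endpoints. Cut $X$ along the tree. This gives boundedly many flat polygons with boundedly many sides, and each can be triangulated by diagonals. So, up to $O(1)$ choices, $S(G)$ is determined by the vectors of the sides of the developed polygons. We develop them so that all edges of $G$ become roots of unity of bounded order.

We claim that there are $O(\ell^4)$ possible vectors for a tree edge $pq$ of length at most $\ell$, where $\ell\geq1$. By minimality, every other $v\in Z$ has $\max\{|vp|,|vq|\}\geq|pq|$. Hence $|vy|\geq\min\{|py|,|yq|\}$ for all $y$ on the edge. So, apart from two end pieces of bounded length, the edge crosses $O(\ell)$ faces, all belonging to one of the two kinds in the proof of Lemma~\ref{lem:cluster}. Its vector is thus a sum of $O(1)$ roots of unity of bounded order, and of a rotated sum of $O(\ell)$ twelfth, or eighth, roots of unity. The rings $\Z[\zeta]$ and $\Z[e^{\pi i/4}]$ have rank $4$, which proves the claim.

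The two sides arising from one edge differ by a root of unity of bounded order. Call an edge \emph{long} if its length exceeds $C_0$. The other edges contribute $O(1)$ choices. The diameter $D$ of $X$ is $O(A)$. The length of $\partial X$ is $O(\sqrt A)$, since a regular $m$-gon has area of order $m^2$.

\textbf{Case 1.} $X$ is an annulus. There are one tree edge and two boundary sides of integer length. This gives $O(A^5)$ classes.

\textbf{Case 2.} $X$ is a disk. There are at most $12$ long edges. By Lemma~\ref{lem:two} applied to the double of $X$, the set $Z$ lies in two balls of radius $O(\sqrt A)$. So all but at most two tree edges have length $O(\sqrt A)$. There are at most $31$ boundary sides, each with $O(\sqrt A)$ choices. This gives $O(A^{8+20+31/2})=O(A^{87/2})$ classes.

\textbf{Case 3.} $X$ is a sphere with $n\leq24$ clusters. The long edges form a tree on the clusters. Fix $D$ up to a factor $2$, and put $r=\min\{D,A/D\}\leq\sqrt A$. By Lemma~\ref{lem:two}, all edges but one have length $O(r)$. Summing over dyadic $D$ gives $\sum D^4r^{80}=O(A^{42})$. This settles $n\leq22$.

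If $n\geq23$, every cluster has weight $\pi/6$ or $\pi/3$. The long edge leading to a leaf cluster then gives two sides $x$ and $-ux$, with a root of unity $u\neq1$. Since the polygon closes up, $x$ is determined by the other sides. So $n=23$ contributes $O(A^{42})$, and $n=24$ contributes $O(\sum D^4r^{84})=O(A^{44})$. Suppose finally that $n=24$ and that two clusters are closer than $\eta\sqrt A$. Then some long edge has length at most $\eta\sqrt A$. There are at least two leaves, so we can eliminate a different edge. This gives $O(\sum D^4r^{80}\eta^4A^2)=O(\eta^4A^{44})$ classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(i)]
For large $R_0$ there are $24$ clusters, far apart, each of total curvature $\frac1{12}$. Each cluster has one of the two forms in Theorem~\ref{thm:gap}. Indeed, otherwise we could let $R_0\to\infty$ and take a local limit of graphs rooted at an offending cluster. Degrees are bounded, so the limit exists along a subsequence, and it contradicts that theorem.

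We show that there are no exceptional vertices. By Lemma~\ref{lem:cluster}, an exceptional vertex $u$ shares a triangle or pentagon with some $v\in T_G$. If $v$ is on a hendecagon, the shared face is a triangle, and the other face on the edge $uv$ has a degree which cannot occur at $v$. If $v$ is a cluster by itself, it lies on at most four triangles and pentagons. The vertex $u$ lies on a face $\sigma$ of degree $10,15,18,20,24$ or $42$, and all vertices of $\sigma$ other than $v$ are exceptional. Each of the four faces contains at most two of them. Hence $\deg(\sigma)\leq9$, a contradiction.

The flat vertices span a connected graph, so either all or none have pattern $(4,8,8)$. In the first case the holonomy around a cluster would be a multiple of $\pi/2$. So every face other than the hendecagons has degree $3,4,6$ or $12$.

Divide the hexagons and dodecagons into unit triangles and squares. Replace each hendecagon by a cap, divided into $11$ isosceles triangles. We obtain a surface $S$ with $S(G)=S_J$, all of whose edge vectors lie in $\OO$. So it defines a lattice point $\xi$. A cap has area $11(2+\sqrt3)/4$, whence $\kappa(\xi)\equiv\sharp J$.

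Put $W=z^*$ at the vertices and extend $W$ affinely over each tile. In a suitable chart, $DW$ is $I$ on a triangle and $\operatorname{diag}(1,-1)$ on a square. On the triangle $0,1+\zeta^{-1},1+\zeta$ it is $\operatorname{diag}(7-4\sqrt3,-1)$. These matrices come from $H=0$, and from $H=\operatorname{diag}(0,t)$ and $H=\operatorname{diag}(\sqrt3/2,t)$ with $t\to\infty$. They lie in $\KK$, so $\rho(\xi)\leq1$.
\end{proof}

\section{Constructions of planar graphs with a prescribed surface}\label{sec:con}

A \emph{basic tiling} is a sphere glued edge to edge from unit triangles and squares, whose non-flat vertices are $24$ vertices of pattern $(3,3,3,3,4)$. As above, it defines a lattice point and a piecewise affine section with $DW\in\KK$. We first approximate a given point of $\EE$ by a rescaled basic tiling. We then inflate that tiling in a way that leaves enough freedom to hit a prescribed lattice point exactly.

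\begin{proposition}\label{prop:dense}
Every point of $\EE$ with $\rho<1$ is a limit of rescaled lattice points of basic tilings.
\end{proposition}

We would like to replace the potential by its piecewise affine interpolation. This is not consistent under odd transitions. So we first cut the sphere along paths which both kinds of interpolation preserve.

\begin{proof}
By continuity of $\rho$, we may assume that the point $\xi$ is rational. Take a section with $DW\in\lambda\KK$, where $\lambda<1$.

\textbf{Step 1.} \emph{We may assume that $W$ is strict, smooth, and constant near each cone point.}
Near a cone point $p$, write $W-W(p)=\nabla g$. Here $g$ is defined up to sign, $|g|\leq r^2$ and $|\nabla g|\leq r$, where $r$ is the distance to $p$. Replace $g$ by $\theta(\log r)g$, where $\theta$ rises from $0$ to $1$ with very small derivatives. The new derivative is close to $\theta\,DW\in\lambda\KK$, so the section remains strict. Then, in finitely many charts in turn, mollify the potential and patch it to the old one by a cutoff function. Strictness is preserved because $\Cone$ is convex.

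\textbf{Step 2.} \emph{Choice of the cuts.}
Join the cone points by a simple arc with consecutive smooth pieces $e_1,\dots,e_{23}$. The \emph{cuts} are $e_1,e_3,\dots,e_{23}$. We arrange that each cut is straight near both ends, in even directions for a chart continued along it. Let $\theta_j\in\R/\Q$ be the action of the lift of $e_j$. Up to sign it is independent of the rational chart.

An annulus surrounding $e_{2j}$ has even holonomy. On it we may add to $W$ the gradient of a function rising from $0$ to a small constant $t$. By \eqref{eq:alpha}, this changes $\theta_{2j-1}$ and $\theta_{2j+1}$ by $\pm t/\sqrt3$. In this way we make $\theta_1=\theta_3=\dots=\theta_{21}=0$. Stokes' theorem on the complement of the arc gives $\sum_{j\text{ odd}}\pm2\theta_j=0$. So $\theta_{23}=0$ as well.

\textbf{Step 3.} \emph{We modify $W$ near each cut, keeping the potentials hives, so that its graph contains a simple polygonal path $\gamma$ between the two cone points. The vertices of $\gamma$ will be rational, and each segment will be either even with $b$ constant or odd with $a$ constant.}

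We work in the $a$-coordinate, on a thin neighbourhood of the cut together with a small disk at each end. We complete these disks to full planar disks on which $W$ is constant. Let $f$ be the potential. By Step 2, we may assume that its values at the ends are rational. In coordinates centred at an end, $f=|a|^2/\sqrt3+\mathrm{const}$ on the disk.

Choose a small rational $\varepsilon$ such that both ends lie in $\varepsilon\Lambda$. Let $\Gamma$ be an induced path in this lattice which follows the cut and is straight in the end disks. The \emph{front sector} of an end disk is the closed $120^\circ$ sector bisected by $\Gamma$. With $\phi_u$ the piecewise affine hat function at $u$, put
$$f_1=I_\varepsilon f-\frac{\varepsilon^2}{\sqrt3}\sum_{\text{edges }uv}c_{uv}\,\phi_u\phi_v.$$
Here $c_{uv}=0$ on $\Gamma$, and $c_{uv}=1$ on those edges in the end disks which are not contained in the front sector. On all other edges $c_{uv}=\eta$, a small constant independent of $\varepsilon$. Then $f_1=f$ on the $120^\circ$ sector opposite to each front sector.

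We check that $f_1$ is a hive. On a triangle $uvt$, up to an affine function, $f_1$ is a combination of $\phi_u^2,\phi_v^2,\phi_t^2$, whose Hessians generate $\Cone$. The coefficient of $\phi_u^2$ is a positive multiple of $c_{uv}+c_{ut}-c_{vt}$. The triples that occur are $(0,\eta,\eta)$, $(\eta,\eta,\eta)$, $(\eta,1,1)$ and $(1,1,1)$. So the Hessian lies in $\Cone$, and it lies uniformly inside $\Cone$ on the triangles with no side in $\Gamma$.

The jump of the normal derivative is affine along each edge, so we check its sign at the endpoints. Away from the end disks, $I_\varepsilon f$ has jumps at least $c\varepsilon$ for some $c>0$, while the sum contributes $O(\eta\varepsilon)$. At a vertex in an end disk, let $d_1,\dots,d_6$ be the numbers $1-c_{uv}$ in cyclic order. The jump across the $j$-th edge is a positive multiple of $d_{j-1}+d_{j+1}-d_j$. This is positive at interior vertices of the front sector, and zero at exterior vertices. On the boundary of the sector the sequence is $(1-\eta)(1,1,1,1,0,0)$, and at the tip it is $(1-\eta,1,1-\eta,0,0,0)$. So all jumps are nonnegative. They are positive on all edges at inner vertices of $\Gamma$. Hence we may add small positive multiples of the hat functions at those vertices, so that $f_1$ takes rational values at all vertices of $\Gamma$.

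Let $\theta$ be a fixed cutoff function equal to $1$ near the closed cut, and put $\tilde f=f+\theta(f_1-f)$. We have $f_1-f=O(\varepsilon^2)$ and $\nabla(f_1-f)=O(\varepsilon)$. So $\tilde f$ is a hive for small $\varepsilon$. It equals $f$ on a $120^\circ$ sector at each end, so the modification fits into the cones of angle $330^\circ$.

The function $\tilde f$ is affine along each edge of $\Gamma$, with rational slope. Its subdifferential there is a fixed nondegenerate segment, in whose interior we choose a rational point $b$. Over an inner vertex of $\Gamma$ the subdifferential is a hexagon with odd sides. Inside it we join the two chosen points by a rational path with odd segments. Over an end, the subdifferential is a polygon with odd sides which has the cone point as a corner, and we do the same. This gives $\gamma$.

\textbf{Step 4.} \emph{Interpolation.}
The complement of the twelve paths has an atlas with even transitions. Choose $\delta=1/n$ small and such that the transitions preserve $\delta\Lambda$. We also require that all vertices of the paths, seen from either side, have $a\in\delta\Lambda$. Replace each local potential $f$ by $I_\delta f$. Near a path we do this separately for each side, continuing the chart of that side across the path. The operation is local and commutes with even transitions. It also preserves the paths. Indeed, $I_\delta f\geq f$, with equality on the $a$-projection of a path, so subgradients of $f$ there remain subgradients.

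Here is the picture at a cone point. Use the planar disk of Step 3, with $\Gamma$ in the direction $0^\circ$. One side of $\gamma$, say the upper one, is treated by interpolating $\tilde f$, and we keep the part between $\gamma$ and the ray $\arg z=150^\circ$. The other side is treated by interpolating the Legendre transform on $i\delta\Lambda$, and we keep the part between the ray $\arg z=-180^\circ$ and $\gamma$. Each ray bisects a $60^\circ$ lattice sector on which the interpolated function is $|\cdot|^2/\sqrt3$. So the two subdivisions agree along the rays and glue to a cone of angle $330^\circ$. Since $\tilde f>\tilde f(0)$ away from $0$, the polygon $\partial(I_\delta\tilde f)(0)$ contains a neighbourhood of the origin. The path $\gamma$ starts in a direction $\pm30^\circ$, so this polygon covers an angle of at least $120^\circ$ at the cone point.

The sphere is now divided into finitely many polygons. Each has only even sides, or only odd sides, or sides in two perpendicular directions. The conditions that the polygons close up are rational linear equations in the edge lengths. The classes $[dz]$ and $\mathbf w$ depend linearly on these lengths. Choose a nearby rational solution, clear denominators, and divide the polygons into unit triangles and squares. Each cone point lies on at least two triangles, so its pattern is $(3,3,3,3,4)$. This is the required basic tiling.
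\end{proof}

We turn to inflation. The \emph{flux} of a path in $\CC^2$ is its action minus the action of its chord. It is invariant under translations, and changes sign under reversal and under odd transitions. For a lattice path with increment $(\Delta a,\Delta b)$ it lies in $\frac12[\Delta a,\Delta b]+\Z$.

Let $s$ be a large multiple of $3$, let $k$ be an integer much larger than $s$, and put
$$M=ks,\qquad\mu=M+\sqrt3k,\qquad\mu^*=M-\sqrt3k.$$
In the rest of this section, the constants in $O(\cdot)$ are independent of $s$ and $k$. Let $T$ be a basic tiling whose cone points are far apart, and let $J\subset P$. The square at a point of $J$ is called \emph{special}. We use the chart in which it is $[0,1]^2$, with the cone point at $0$.

\begin{definition}\label{def:datum}
An \emph{inflation datum} assigns to each oriented edge of $T$ a lattice increment $(\Delta a,\Delta b)$ and a flux $\varphi\in\frac12[\Delta a,\Delta b]+\Z$, transforming as above, subject to the following conditions.
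\begin{enumerate}
\item In a chart where the edge is an even unit vector $e$,
$$\Delta a=Me,\qquad\Delta b=\sqrt3ke+O(1),\qquad\varphi=O(M).$$
On the sides of special squares, $\Delta b=\sqrt3ke$.
\item The increments around each face $F$ sum to zero. The action $A_F$ around $F$, computed from the increments and the fluxes, is $-1$ if $F$ is special and $0$ otherwise.
\end{enumerate}
\end{definition}

The vectors $\Delta a+\Delta b$ around a face bound a nearly regular triangle or quadrilateral. Let $S'$ be the flat sphere glued from these polygons.

\begin{proposition}\label{prop:inflate}
If $s$ and $k/s$ are large enough, then $S'_J$ is tiled edge to edge by its hendecagons and by unit triangles and squares. For $J=\emptyset$ the result is a basic tiling.
\end{proposition}
\begin{proof}
We replace each edge by a lattice path with the given increment and flux, and then fill the faces. In the first two steps we ignore $J$.

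\textbf{Step 1.} \emph{Edges and triangles.}
Let $Y$ be an edge or a triangle of $T$, in a chart where it is even. Place its vertices at lattice points $(a_v,b_v)$ with the given increments. Choose integers $h_v$ such that $h_v-h_u$ is the value of $\int[a,db]$ that the flux prescribes along $uv$. For a triangle this is possible because $A_Y=0$. Put
$$q_v(b)=h_v+[a_v,b-b_v]+\tfrac s3|b-b_v|^2.$$
By condition (1), $q_u-q_v$ is affine, with gradient $O(s)$ and with values $O(M)$ within distance $O(k)$ of $b_v$.

Fix a smooth radial function $\theta\geq0$ that is positive exactly on $\{|b|<0.7\}$. Put $\theta_v(b)=\theta\big((b-b_v)/\sqrt3k\big)$ and
$$h_Y=\sum_v\theta_vq_v\Big/\sum_v\theta_v.$$
Consider the neighbourhood of radius $\sqrt3k/10$ of the convex hull of the $b_v$. There the denominator is bounded below, so $h_Y-q_v$ has gradient $O(s)$ and Hessian $O(s/k)$. Extend $h_Y$ to the plane with the same bounds. Near a side of a triangle, the function of the triangle agrees with the function of that side, up to an integer constant.

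Round $h_Y$ down to integers on $i\Lambda$, and let $h$ be the piecewise affine interpolation. The second differences \eqref{eq:hive} of $q_v$ on this lattice equal $s/3$, so those of $h$ are at least $s/4$. Hence $\{a\in\partial h(b)\}$ is a tiling by unit triangles and squares. The sets $\partial h(b)$, $b\in i\Lambda$, are hexagons with even sides of length at least $s/4$, and they tile the $a$-plane. The point $a_v$ is the centre of $\partial h(b_v)$. On the whole tiling,
\begin{equation}\label{eq:close}
a-a_v=\tfrac s{\sqrt3}(b-b_v)+O(s).
\end{equation}

For each edge $e=uv$, choose one of its two sides. Follow the segment from $a_u$ to $a_v$, displaced infinitesimally to that side, and record the label $b$ of the current hexagon. This gives a path in the tiling from $(a_u,b_u)$ to $(a_v,b_v)$. It has the prescribed flux, since $dh=[a,db]$ along it. It consists of \emph{runs} of steps $e$, separated by single steps $e\zeta^{\sigma_j}$ with signs $\sigma_j=\pm1$. There are $2k+O(1)$ signs. Let $X_j$ be the total length of the runs before the $j$-th sign. By \eqref{eq:close} and the convexity of the hexagons,
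\begin{equation}\label{eq:word}
\text{runs have length}\geq s/4,\quad X_j=js/2+O(s),\quad\sigma_1+\dots+\sigma_j=O(1).
\end{equation}
The three paths of a triangle lie in one planar tiling. They meet only at their ends, because their $a$-projections do. So they bound a tiled disk.

\textbf{Step 2.} \emph{Squares.}
Take a chart in which the bottom and top edges have direction $1$. By (1) and (2), opposite paths have equal increments. So the bottom and top paths have the same number $m$ of signs, with the same sum $r_0$. The left and right paths have $n$ signs each, with the same sum $c_0$. For the bottom, top, left and right paths, denote the signs by $\sigma_{0,j},\sigma_{n+1,j},\sigma_{l,0},\sigma_{l,m+1}$, and the runs by $x_{0,j},x_{n,j},y_{l,0},y_{l,m}$. We look for signs $\sigma_{l,j}$, $1\leq l\leq n$, $1\leq j\leq m$, and integers $x_{l,j},y_{l,j}\geq0$, $0\leq l\leq n$, $0\leq j\leq m$, such that
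\begin{equation}\label{eq:grid}
x_{l,j}-x_{l-1,j}=\tfrac12(\sigma_{l,j}-\sigma_{l,j+1}),\qquad
y_{l,j}-y_{l,j-1}=\tfrac12(\sigma_{l+1,j}-\sigma_{l,j}).
\end{equation}

Such numbers define a $(2n+1)\times(2m+1)$ grid of convex, possibly degenerate, quadrilaterals. It has rectangles of width $x_{l,j}$ and height $y_{l,j}$. They are separated by $n$ horizontal and $m$ vertical strips of width $\sqrt3/2$. Strips $l$ and $j$ cross in a unit square with sides $\zeta^{\sigma_{l,j}}$ and $i\zeta^{\sigma_{l,j}}$. The other pieces of the strips are trapezoids made of unit triangles, and \eqref{eq:grid} says exactly that they close up. All pieces are positively oriented, and their unit edges cancel in pairs except along the four given paths. So, by degree, they tile the disk bounded by these paths, edge to edge.

Let $X^b_j,X^t_j,Y^\ell_l,Y^r_l$ be the partial sums of the runs on the four paths, as in \eqref{eq:word}. Equations \eqref{eq:grid} are compatible with the boundary values if and only if the matrix $(\sigma_{l,j})$ has row sums and column sums
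$$r_l=r_0+2(Y^r_l-Y^\ell_l),\qquad c_j=c_0-2(X^t_j-X^b_j).$$
These numbers are $O(s)$. Place the lower left corner at the origin. The actions of the bottom, top, left and right paths are then
$$\sum_j(M-X^b_j),\quad\sum_j(M-X^t_j),\quad\sum_lY^\ell_l,\quad\tfrac12(nr_0-mc_0)+\sum_lY^r_l.$$
Hence $2A_F=\sum_{l\geq1}r_l-\sum_{j\geq1}c_j$. As $A_F=0$, the two sums have a common value $t$.

Choose nonnegative weights $\nu_1,\dots,\nu_n$ and $\tau_1,\dots,\tau_m$, each family with sum $1$. We take them to vanish at the first and last index and to have consecutive differences $O(k^{-2})$. The real matrix
\begin{equation}\label{eq:real}
\tilde\sigma_{l,j}=r_l\tau_j+\nu_lc_j-t\,\nu_l\tau_j
\end{equation}
has the required row and column sums. Its entries are $O(s/k)$, so they lie in $[-1,1]$. Put $T_j=\tau_1+\dots+\tau_j$. By \eqref{eq:word}, the heights given by \eqref{eq:grid} for this matrix are
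$$\tilde y_{l,j}=(1-T_j)y_{l,0}+T_jy_{l,m}+O(1)\geq s/4-O(1).$$
The same bound holds for the widths.

Now round $(1+\tilde\sigma)/2$ to a $0$--$1$ matrix, so that each initial partial sum of each row and each column is rounded to its floor or its ceiling. This is possible because the incidence matrix of a union of two laminar families is totally unimodular \cite[Chapter 41]{Sch03}; compare \cite{Knu95}. The full row and column sums are integers, so they are preserved. Widths and heights change by less than $2$, so they remain positive. This fills the square.

\textbf{Step 3.} \emph{Hendecagons.}
Let $o\in J$. In Step 1 use $q_o-(s/3-1)$ in place of $q_o$, and after rounding reset the value at $b_o$ to $h_o$. The second differences across the six edges at $b_o$ become $1$, and all others are still at least $s/4$. So $\partial h(b_o)$ is a hexagon of side one, surrounded by unit squares and triangles which complete it to a regular dodecagon.

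For the two edges of the special square at $o$, displace the segments towards the square. The functions of these edges are symmetric under reflection in the edge, so the signs alternate. The bottom path begins with the steps $1,\zeta,1$, and its partial sums of signs $B_j$ lie in $\{0,1\}$. The left path begins with $i,\zeta^2,i$, and its partial sums of signs $B'_l$ lie in $\{-1,0\}$. Except for the first runs, \eqref{eq:word} still holds.

Exchange the first two steps of the left path. This removes a rhombus with angle $30^\circ$ from the face, and raises $A_F$ from $-1$ to $0$. We now have
$$x_{0,0}=1,\quad y_{0,0}=0,\quad\sigma_{0,1}=1,\quad\sigma_{1,0}=-1,\quad r_1\geq1,\quad c_1\leq1.$$
Form \eqref{eq:real} with $r_1,c_1,t$ each lowered by $1$, and then put $\tilde\sigma_{1,1}=1$. The estimates of Step 2 are affected only for $\tilde y_{0,j}$ and $\tilde x_{l,0}$. For $j,l\geq1$ we have
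\begin{align*}
2\tilde y_{0,j}&=1-B_j+(r_1-1)T_j\geq0,\\
2\tilde x_{l,0}&=1+B'_l-(c_1-1)(\nu_1+\dots+\nu_l)\geq0.
\end{align*}
Each of these depends on a single partial sum of the matrix. So it is rounded to its floor or ceiling, and stays nonnegative. Thus the face is filled, with $\sigma_{1,1}=1$.

The filling contains the triangle $(0,1,\zeta^2)$, the square $(1,1+\zeta,\zeta+\zeta^2,\zeta^2)$ and the triangle $(\zeta^2,\zeta+\zeta^2,\zeta^2+i)$. These tiles, the removed rhombus, and the pieces of the dodecagon in the four triangular faces at $o$ together form exactly the cap at $o$. We replace this cap by a hendecagon.

Finally, the filled faces map to $S'$ by orientation-preserving local isometries. Their boundaries cancel and their total area is that of $S'$. So they tile $S'$, before the caps are replaced. At a cone point outside $J$, each face contributes one tile of its own type.
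\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(ii)]
By Lemma~\ref{lem:pert} and compactness, it suffices to treat a sequence of lattice points $\xi'=(S',\mathbf w')$ with areas $A\to\infty$, such that $\xi'/\sqrt A\to\xi_0$ and $\rho(\xi_0)<1$. Fix $s$ and $k$ as in Proposition~\ref{prop:inflate}, with $s$ so large that $\lambda=\mu^*/\mu$ satisfies $\lambda^2>\rho(\xi_0)$.

\textbf{Step 1.} \emph{A first inflation.}
Let $T_0$ be any basic tiling, with lattice point $(S_0,\mathbf w_0)$. Dilate it by a large integer $K$ and subdivide. Apply Proposition~\ref{prop:inflate} with $J=\emptyset$ and the datum $\Delta b=\sqrt3ke$, $\varphi=0$. This gives a basic tiling $T$ with lattice point $(K\mu S_0,K\mu^*\mathbf w_0)$. Let $W$ be its section.

Link two edges of $T$ if they meet at a flat vertex at a multiple of $60^\circ$. We call the resulting classes of edges \emph{components}. We claim that each has at most $C_1$ edges, where $C_1$ depends only on $s$ and $k$. Indeed, $W$ is within $O(M)$ of a $\lambda$-Lipschitz section, namely the rescaled section of $T_0$. In a chart where a component is even, $W-z$ is constant along it. So a path in a component which stays in a flat disk has diameter $O(M/(1-\lambda))$. A component of large diameter would contain a longer such path away from $P$. This proves the claim.

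\textbf{Step 2.} \emph{The increments.}
Put $\varepsilon=1/(100C_1M^2)$, and let $U$ be the neighbourhood of $\xi_0$ from Lemma~\ref{lem:pert}. Since $\rho(\xi_0)<\lambda^2$, Proposition~\ref{prop:dense} lets us choose $T_0$ so that a dilate of $(S_0,\lambda^2\mathbf w_0)$ lies in the interior of $U$. For large $A$, we can then choose $K$ so that
$$\xi=(K\mu^2S_0,\ K(\mu^*)^2\mathbf w_0)$$
satisfies $\xi/\sqrt A\in U$. The map $(\mu z,\mu^*W)$ on $T$ parametrizes the graph of a symmetric $1$-Lipschitz section for $\xi$. By Lemma~\ref{lem:pert} there is a map $\Xi$ on $T$ which parametrizes the graph of a symmetric section for $\xi'$. Its derivative is within $\varepsilon\mu$ of that of $(\mu z,\mu^*W)$. The two derivatives are equal on a neighbourhood of $P$ whose radius tends to infinity with $A$. There $\Xi$ already sends vertices to lattice points.

We round the images of the other vertices. For each component, take a chart in which it is even. Round the $a$-coordinate of one of its vertices to a nearest point of $\Lambda$, and determine the $a$-coordinates of its other vertices by $\Delta a=Me$. This is consistent, because the component either lies in a flat disk or lies where nothing is moved. Each coordinate of a flat vertex is governed by at most one component. Round all remaining coordinates to nearest lattice points. By the choice of $\varepsilon$, every coordinate moves by at most $2$. So the increments satisfy Definition~\ref{def:datum}, and the straight polygons spanned by the rounded vertices decompose the given surface $S'$.

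\textbf{Step 3.} \emph{The fluxes.}
Extend each path $\Xi(e)$ by segments to its rounded endpoints. The resulting fluxes are $O(M)$. The action around each face is zero, because the section is symmetric. For each $o\in J$, add $\pm\frac12$ to the fluxes of the five edges at $o$. The sign of $\alpha$ is reversed around $o$, so the signs can be chosen to change only the action of the special square, and to make it $-1$. This gives real fluxes $\varphi^r$ which satisfy everything except integrality.

Next, join the rounded vertices by arbitrary lattice paths. The signed areas of the faces add up to $\area(S')$. By Lemma~\ref{lem:par}(a),
$$\sum_FA_F\equiv\kappa(\xi')\equiv\sharp J\pmod2.$$
Changing one flux by $1$ moves a unit of action to an adjacent face. Carrying a unit around a cone point reverses its sign. So all integer actions with the right total parity can be attained. This gives fluxes $\varphi^0$ which satisfy everything except the bound $O(M)$.

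Consider the double cover of the dual graph of $T$ defined by the parity of the charts, with deck transformation $\iota$. On it $\varphi^r-\varphi^0$ is a circulation, and $\iota$ reverses its sign. By the integrality of network flows, there is an integral circulation $\psi$ within $1$ of $(\varphi^r-\varphi^0)/2$ on every edge. Then
$$\varphi=\varphi^0+\psi-\iota^*\psi$$
is within $2$ of $\varphi^r$, and it completes an inflation datum. The constants in this datum are absolute, so our choice of $s$ and $k$ was legitimate.

By Proposition~\ref{prop:inflate}, $S'_J$ is tiled edge to edge by regular polygons of side one. The cone points are far apart and have angle $330^\circ$, and the tiles and caps are convex. So two faces meet in at most a vertex or an edge. The tiling is therefore a planar graph $G\in\NNG$ with $S(G)=S'_J$.
\end{proof}

\section{The number of polyhedral surfaces}\label{sec:count}

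\begin{proof}[Proof of Theorem~\ref{thm:count}]
Normalize the measure on $\EE$ so that $L$ has covolume $1$. Let $B\subset\MM$ be compact, with boundary of measure zero, and invariant under relabelling and reversal of orientation. Put
$$\mathcal R_B=\{\xi\in\EE:\ \text{the shape lies in }B,\ \area(S)\leq1,\ \rho(\xi)\leq1\}.$$
The function $\rho$ is continuous, homogeneous in $\mathbf w$, and invariant under dilations of $\xi$. By Lemma~\ref{lem:pert}, $\mathcal R_B$ is thus a finite union of bounded Jordan measurable pieces in conical charts. So $\sqrt A\,\mathcal R_B$ contains $(\operatorname{vol}\mathcal R_B+o(1))A^{44}$ lattice points, and they are equidistributed in residue classes. By Lemma~\ref{lem:par}(b), the number of pairs $(\xi,J)$ with $\xi\in\sqrt A\,\mathcal R_B$, $\sharp J=j$ and $\kappa(\xi)\equiv j$ is
\begin{equation}\label{eq:pairs}
\tfrac12\binom{24}j\big(1+(-1)^j2^{-44}\big)\operatorname{vol}(\mathcal R_B)\,A^{44}+o(A^{44}).
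\end{equation}

By Theorem~\ref{thm:class}(ii) with $\rho_0\to1$, all but $o(A^{44})$ of the corresponding surfaces $S_J$ are of the form $S(G)$. They have $\sharp T_G=24+10j$, and area $\area(S)+O(1)$. Conversely, suppose that $T_G$ has $24$ points at mutual distances at least $\eta\sqrt A$, and that $D_G\leq42$. By Lemma~\ref{lem:two}, the diameter is $O(\sqrt A/\eta)$. So Theorem~\ref{thm:class}(i) gives a pair $(\xi,J)$ whose shape lies in a compact set depending only on $\eta$. If $B$ contains this set, then by Proposition~\ref{prop:upper} the pairs in \eqref{eq:pairs} account for all isometry classes except $O(\eta^4A^{44})+o(A^{44})$.

It remains to see how many pairs give the same surface. Shapes with a nontrivial symmetry form a closed null set, and we ignore them.

\textbf{Case 1.} $j\geq1$. The surface $S_J$ determines $S$ and $J$, and the sides of a hendecagon determine the direction field. So it comes from exactly $2\cdot24!$ pairs, one for each orientation and labelling. By \eqref{eq:pairs} and the bound $N(A)=O(A^{44})$, the number $v=\sup_B\operatorname{vol}\mathcal R_B$ is finite. It is positive because $\rho$ is finite and continuous. Letting $\eta\to0$ gives the assertion for $N_j$, with $c=v/(4\cdot24!)$.

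\textbf{Case 2.} $j=0$. Now the surface does not determine the direction field. Rotating the field multiplies $[dz]$ by a number $u$ with $|u|=1$. If both classes come from $L$, then $u\in\Q(\zeta)$, and $\xi$ is divisible by the denominator ideal $\mathfrak a$ of $u$. We have $|u^*|=1$ as well, so each ideal $\mathfrak a$ corresponds to finitely many $u$. We must count $\xi$ with weight $1/m(\xi)$, where $m(\xi)$ is the number of such $u$, modulo powers of $\zeta$, for which $u\xi$ is a lattice point with $\rho(u\xi)\leq1$.

The ring $\OO$ is principal, and each ideal has a generator whose conjugates have comparable absolute values. Hence the number of nonzero points of $\mathfrak aL$ in $\sqrt A\,\mathcal R_B$ is $O_B(A^{44}\,|\OO/\mathfrak a|^{-22})$. This is summable over $\mathfrak a$. So, with an arbitrarily small relative error, we may restrict to finitely many $u$. Then $m(\xi)$ is determined by a fixed congruence class of $\xi$ and by finitely many Jordan measurable conditions on $\xi/\sqrt A$. The weighted count divided by $A^{44}$ therefore converges. For $B$ of positive measure the limit is positive, because $m$ is bounded outside a set of arbitrarily small density. It is at most the unweighted limit in \eqref{eq:pairs}. Letting $\eta\to0$ gives $N_0(A)\sim c_0A^{44}$ with $0<c_0\leq c(1+2^{-44})$.

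We have also shown that $N(A)=\sum_jN_j(A)+o(A^{44})$. This completes the proof.
\end{proof}

\end{document}
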